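\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scN}{\mathcal{N}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Gv}{G^{\mathrm{v}}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\PL}{\operatorname{PL}}

\title[Images and subvarieties of toric Fano manifolds]{Images and invariant subvarieties of toric Fano manifolds}
\author{Claude}
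\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a torus-invariant subvariety $Z$ of codimension $m$ in a toric Fano manifold $X$ satisfies
$\rho_X-\rho_Z\le\max\{3m,4m-4\}$, whatever the dimension of $X$.
We deduce that only finitely many varieties of dimension $m$ are targets of contractions of toric Fano manifolds of arbitrary dimension.
We also show that such a target has Picard number at most $2m$, and we determine when equality holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fano manifolds of a given dimension $n$ form a bounded family \cite{KMM}, so their Picard numbers are bounded in terms of $n$.
In the toric case there are finitely many of them \cite{VK} \cite{Bat}, and the optimal bound is $\rho_X\le 2n$ \cite{Cas06}.
Much less is known about the target $Y$ of a \emph{contraction} $f\colon X\to Y$ of a Fano manifold, that is, a surjective morphism with connected fibers onto a normal projective variety.
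The variety $Y$ is of Fano type \cite[Lemma 2.8]{PS}, and it is a Fano manifold if $f$ is smooth \cite[Corollary 2.9]{KMM}.
In general it need not be smooth or Fano, and varieties of Fano type have unbounded Picard number already in dimension two.
The difficulty of bounding $\rho_Y$ was pointed out by Casagrande in \cite[\S1]{Cas08}.

Casagrande later found bounds that do not involve $\dim X$.
For a subvariety $Z\subset X$, let $\scN_1(Z,X)\subset\scN_1(X)$ be the subspace spanned by the numerical classes of curves in $Z$.
She proved that $\codim\scN_1(Z,X)\le 8$ for every prime divisor $Z$ in a Fano manifold $X$.
From this and an accompanying structure theorem she obtained $\rho_Y\le 9$ for every surface $Y$, and $\rho_Y\le 10$ for every threefold $Y$, onto which a Fano manifold maps \cite{Cas12}.
These results lead to the following problem.

\begin{problem}\label{pb:main}
Fix $m$, and let $X$ range over Fano manifolds of all dimensions.
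\begin{enumerate}
\item Is $\codim\scN_1(Z,X)$ bounded for subvarieties $Z\subset X$ of codimension $m$?
\item Is $\rho_Y$ bounded for contractions $X\to Y$ with $\dim Y=m$? Do the targets $Y$ even form a bounded family?
\end{enumerate}
\end{problem}

We solve this problem in the toric category, over $\bC$.
If $Z$ is an invariant subvariety of a projective toric manifold $X$, then $\codim\scN_1(Z,X)=\rho_X-\rho_Z$, and the answer to (1) is a linear bound.

\begin{theorem}\label{thm:defect}
Let $X$ be a toric Fano manifold and let $Z\subset X$ be an irreducible torus-invariant subvariety of codimension $m$. Then
\[
\rho_X-\rho_Z\le\max\{3m,\,4m-4\}.
\]
\end{theorem}

The value $3m$ occurs for every $m$ (Example \ref{ex:sharp}), so the bound is optimal for $m\le 4$.
The case $m=1$ is due to Casagrande \cite[Theorem 2.4]{Cas03}, and Nill extended it to $\bQ$-factorial Gorenstein toric Fano varieties \cite[Corollary 5.13]{Nill}.

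Theorem \ref{thm:defect} applies to invariant subvarieties in the fibers of a contraction.
It bounds the number of invariant divisors that do not dominate the target, and this leads to the answer to (2).

\begin{theorem}\label{thm:finite}
For every $m$, there are only finitely many isomorphism classes of $m$-dimensional varieties $Y$ admitting a contraction $f\colon X\to Y$ from a toric Fano manifold $X$ of some dimension.
Moreover, the general fiber $F$ of such a contraction satisfies $\rho_X-\rho_F\le 4m^2+3m$.
\end{theorem}

For the Picard number of the target we obtain the exact bound.
Let $S$ denote the del Pezzo surface of degree $6$.

\begin{theorem}\label{thm:picard}
Let $f\colon X\to Y$ be a surjective morphism from a toric Fano manifold onto a projective variety of dimension $m$. Then
\[
\rho_Y\le 2m.
\]
If $f$ is a contraction, then equality holds if and only if $m$ is even and $f$ is isomorphic to the projection $S^{m/2}\times F\to S^{m/2}$ for a toric Fano manifold $F$.
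\end{theorem}

When $f$ is the identity, Theorem \ref{thm:finite} is the finiteness theorem of \cite{VK} \cite{Bat}, and Theorem \ref{thm:picard} is the theorem of \cite{Cas06}.
To our knowledge, even for toric $X$, no bound independent of $\dim X$ was known in Theorem \ref{thm:defect} for $m\ge 2$ or in Theorem \ref{thm:picard} for $m\ge 4$, and the finiteness of the targets is new.
Beheshti and Wormleighton \cite{BW} proved a related statement, which bounds $\rho_X$ in terms of the codegree of a minimal family of rational curves on a toric Fano manifold.
In another direction, He and Nill \cite{HN} recently extended the inequality $\rho_X\le 2\dim X$ to all Gorenstein toric Fano varieties.
Our arguments are combinatorial.
They leave Problem \ref{pb:main} open for non-toric $X$, and we do not treat arbitrary non-invariant subvarieties.

Here is an outline of the proofs.
Let $\psi$ be the piecewise linear function on the fan of $X$ that takes the value $1$ at every primitive ray generator.
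The subvariety $Z$ gives a lattice point $x$ with $\psi(x)=m$, and $\rho_X-\rho_Z$ is the number of generators $w_1,\dots,w_k$ that lie in no common cone with $x$.
We first show that $\psi\le m$ on the whole zonotope
\[
x+[0,1]w_1+\dots+[0,1]w_k .
\]
Starting from its center, we then move the parameters from $\frac12$ to $0$ or $1$, one at a time, as long as $\psi$ increases.
This can be done at most $2m$ times.
The directions that remain are parallel to a face of the Fano polytope with at most $2m$ vertices, and each of them is determined by one of these vertices.
This gives $k\le 4m$, and a parity argument improves the constant.
For Theorem \ref{thm:finite} we also prove that the linear relations among the images of the generators in the lattice of $Y$ are spanned by relations with bounded coefficients.

Section \ref{sec:pre} collects the facts that we need on $\psi$ and on toric contractions.
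Section \ref{sec:picard} contains the proof of Theorem \ref{thm:picard}, which is independent of the other two theorems.
Theorem \ref{thm:defect} is proved in \S\ref{subsec:zonotope} and \S\ref{subsec:defect}, and Theorem \ref{thm:finite} in \S\ref{subsec:vertical} and \S\ref{subsec:finite}.

\section{Preliminaries}\label{sec:pre}

Throughout, $X$ is a toric Fano manifold of dimension $n$, with fan $\Sigma$ in $N_\bR$, where $N\cong\bZ^n$.
We refer to \cite{CLS} for toric geometry.
The results of this section are standard, and we include the short proofs.

\subsection{The anticanonical support function}\label{subsec:psi}

Let $G\subset N$ be the set of primitive generators of the rays of $\Sigma$, so that $\rho_X=|G|-n$.
Put $G(\sigma):=G\cap\sigma$ for $\sigma\in\Sigma$.
If $\sigma$ is a maximal cone, then $G(\sigma)$ is a basis of $N$.
We write $(v^*)_{v\in G(\sigma)}$ for the dual basis and put
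\[
u_\sigma:=\sum_{v\in G(\sigma)}v^* .
\]
The ampleness of $-K_X$ means that $u_\sigma(w)<1$ for all $w\in G\setminus G(\sigma)$. Since $u_\sigma$ is integral, we have
\begin{equation}\label{eq:fano}
u_\sigma(w)\le 0\qquad\text{for } w\in G\setminus G(\sigma).
\end{equation}
Every $x\in N_\bR$ can be written uniquely as $x=\sum_{v\in G(\tau)}c_vv$ with $\tau\in\Sigma$ and all $c_v>0$. We put
\[
\psi(x):=\sum_{v\in G(\tau)}c_v .
\]
The function $\psi$ is positively homogeneous, positive outside the origin, and integer-valued on $N$.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item For a maximal cone $\sigma$ we have $u_\sigma(x)\le\psi(x)$, with equality if and only if $x\in\sigma$. In particular $\psi=\max_\sigma u_\sigma$ is convex.
\item We have $\psi(x_1+\dots+x_k)\le\psi(x_1)+\dots+\psi(x_k)$, with equality if and only if the $x_i$ lie in a common cone of $\Sigma$.
In that case every maximal cone containing $x_1+\dots+x_k$ contains all the $x_i$.
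\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $x=\sum_{v\in G(\tau)}c_vv$ as above. By \eqref{eq:fano} we have $u_\sigma(x)\le\sum c_v$, with equality exactly when $G(\tau)\subset G(\sigma)$.

(2) If $\sigma$ is a maximal cone containing $\sum x_i$, then
\[
\psi\Bigl(\sum x_i\Bigr)=\sum u_\sigma(x_i)\le\sum\psi(x_i).
\]
By (1), equality holds exactly when all the $x_i$ lie in $\sigma$.
Equality does hold if the $x_i$ lie in a common cone, because $\psi$ is linear on each cone.
\end{proof}

\subsection{Generators of level zero}\label{subsec:zero}

Let $\sigma$ be a maximal cone and let $v\in G(\sigma)$.
There is a unique maximal cone $\sigma_v\ne\sigma$ containing $G(\sigma)\setminus\{v\}$.
We denote its remaining generator by $\nu_\sigma(v)$.
The following lemma is the smooth case of \cite[Lemma 5.5]{Nill}; see also \cite{Cas06} \cite{Obro}.

\begin{lemma}\label{lem:zero}
Let $w\in G$ satisfy $u_\sigma(w)=0$.
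Then there is $v\in G(\sigma)$ with $v^*(w)<0$, and $w=\nu_\sigma(v)$ for every such $v$.
\end{lemma}

\begin{proof}
The coordinates of $w$ sum to zero and are not all zero, so one of them is negative.
Suppose $v^*(w)<0$ and put $v':=\nu_\sigma(v)$.
As $G(\sigma_v)$ is a basis of $N$, we have $v^*(v')=-1$, and therefore
\[
u_{\sigma_v}=u_\sigma+\bigl(u_\sigma(v')-1\bigr)v^* .
\]
By \eqref{eq:fano} we have $u_\sigma(v')-1\le-1$, so $u_{\sigma_v}(w)\ge 1$.
Hence $w\in G(\sigma_v)$, again by \eqref{eq:fano}. Since $w\notin G(\sigma)$, we get $w=v'$.
\end{proof}

\subsection{Toric contractions}\label{subsec:contraction}

Let $f\colon X\to Y$ be a contraction with $\dim Y=m$.
It is the morphism associated with a base point free divisor, so it is toric by \cite[Theorem 6.2.8]{CLS}.
More precisely, there are a surjection $\pi\colon N\to\Nbar\cong\bZ^m$ and a complete fan $\Delta$ of strongly convex cones in $\Nbar_\bR$ with the following properties.
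The variety $Y$ is the toric variety of $\Delta$, the map $\pi$ sends each cone of $\Sigma$ into a cone of $\Delta$, and $f$ is induced by $\pi$.
The fan $\Delta$ need not be simplicial.

Let $\PL(\Delta)$ be the space of real functions on $\Nbar_\bR$ that are linear on each cone of $\Delta$.
It is the space of invariant $\bR$-Cartier divisors on $Y$, and
\begin{equation}\label{eq:PL}
\dim\PL(\Delta)=\rho_Y+m
\end{equation}
by \cite[\S4.2 and \S6.3]{CLS}.
We call $w\in G$ \emph{vertical} if $\pi(w)\ne 0$, and we write $\Gv$ for the set of vertical generators.
The general fiber $F$ of $f$ is the toric manifold whose fan $\Sigma_0$ consists of the cones of $\Sigma$ contained in $(\ker\pi)_\bR$. Thus
\begin{equation}\label{eq:fiber}
\rho_X-\rho_F=|\Gv|-m .
\end{equation}

\begin{lemma}\label{lem:contraction}
\begin{enumerate}
\item Every ray of $\Delta$ is spanned by $\pi(w)$ for some $w\in\Gv$.
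\item If $\sigma\in\Sigma$ is maximal, then $\pi(\sigma)$ has dimension $m$ and lies in a unique maximal cone $\delta\in\Delta$. Every maximal cone of $\Delta$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write a nonzero point of the ray as $\pi(\sum_{v\in G(\tau)}c_vv)$ with $\tau\in\Sigma$ and all $c_v>0$.
The ray is a face of any cone of $\Delta$ containing $\pi(\tau)$.
Hence it contains all the $\pi(v)$, and one of them is nonzero.

(2) The first assertion follows from the surjectivity of $\pi$.
For the second, take a maximal cone of $\Sigma$ containing a preimage of an interior point of $\delta$.
\end{proof}

In the situation of (2) we say that $\sigma$ \emph{lies over} $\delta$.

\begin{example}\label{ex:singular}
The toric Fano threefolds $\bP_{\bP^2}(\scO\oplus\scO(2))$ and $\bP_{\bP^1\times\bP^1}(\scO\oplus\scO(1,1))$ contract onto $\bP(1,1,1,2)$ and onto the cone over a smooth quadric surface, respectively.
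Thus a target need not be Gorenstein or $\bQ$-factorial.
\end{example}

\section{Picard numbers of images}\label{sec:picard}

We adapt the counting argument of Casagrande \cite{Cas06}, in the form given by \O bro's special facets \cite{Obro}.
Since $\Delta$ may be non-simplicial, we count a basis of the dual of $\PL(\Delta)$ in place of the rays of $\Delta$.
This dual space is also used by He and Nill \cite{HN} to handle non-simplicial fans.

\begin{proof}[Proof of Theorem \ref{thm:picard}]
Pull-back by a finite surjective morphism is injective on numerical classes of divisors.
By the Stein factorization we may therefore assume that $f$ is a contraction, and we use the notation of \S\ref{subsec:contraction}.

\emph{The inequality.}
For $w\in G$, consider the functional $e_w\colon\varphi\mapsto\varphi(\pi(w))$ on $\PL(\Delta)$.
These functionals span the dual space, by Lemma \ref{lem:contraction} (1).
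Choose $B\subset\Gv$ such that $(e_w)_{w\in B}$ is a basis.
Then $|B|=\rho_Y+m$ by \eqref{eq:PL}.

Put $b:=\sum_{w\in B}w$. Let $\sigma$ be a maximal cone containing $b$, and suppose that $\sigma$ lies over $\delta$.
Put $B_+:=B\cap G(\sigma)$ and
\begin{align*}
B_\delta&:=\{w\in B\mid \pi(w)\in\delta\},\\
B_0&:=\{w\in B\setminus B_\delta\mid u_\sigma(w)=0\},\\
B_-&:=\{w\in B\setminus B_\delta\mid u_\sigma(w)<0\}.
\end{align*}
Then $B_+\subset B_\delta$, and $B=B_\delta\sqcup B_0\sqcup B_-$ by \eqref{eq:fano}.
Every $\varphi\in\PL(\Delta)$ is linear on $\delta$, so a linear relation among the $\pi(w)$ with $w\in B_\delta$ gives the same relation among the $e_w$.
Hence $|B_\delta|\le m$. Moreover,
\begin{equation}\label{eq:levels}
0\le\psi(b)=u_\sigma(b)\le|B_+|-|B_-|,
\end{equation}
so that $|B_-|\le|B_+|\le|B_\delta|\le m$.

Call $v\in G(\sigma)$ \emph{essential} if $\pi(G(\sigma)\setminus\{v\})$ does not span $\Nbar_\bR$.
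An essential generator belongs to every subset of $G(\sigma)$ whose image is a basis of $\Nbar_\bR$, so there are at most $m$ of them.
Let $w\in B_0$. By Lemma \ref{lem:zero} we have $w=\nu_\sigma(v)$ for some $v\in G(\sigma)$.
Since $\pi(w)\notin\delta$, the cone $\sigma_v$ lies over a maximal cone $\delta'\ne\delta$, and
\begin{equation}\label{eq:wall}
\pi\bigl(G(\sigma)\setminus\{v\}\bigr)\subset\delta\cap\delta'.
\end{equation}
Thus $v$ is essential.
As $v$ determines $w$, we get $|B_0|\le m$.
Therefore $|B|\le 3m$, that is, $\rho_Y\le 2m$.

\emph{The case of equality.}
Since $\rho_S=4$, the projection $S^{m/2}\times F\to S^{m/2}$ attains the bound.
Conversely, suppose $|B|=3m$. Then
\begin{equation}\label{eq:equal}
|B_+|=|B_0|=|B_-|=m,
\end{equation}
and \eqref{eq:levels} gives $b=0$.
Hence the argument above, and with it \eqref{eq:equal}, applies to every maximal cone $\sigma$.

Fix a maximal cone $\sigma$, lying over $\delta$.
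It has exactly $m$ essential generators $v_1,\dots,v_m$.
Their images form a basis of $\Nbar_\bR$, and each $v_i$ satisfies \eqref{eq:wall} for some $\delta'\ne\delta$.
For each $i$, the span of $\pi(G(\sigma)\setminus\{v_i\})$ is the hyperplane spanned by the $\pi(v_j)$ with $j\ne i$.
These hyperplanes meet only in $0$, so the other generators of $\sigma$ lie in $\ker\pi$.
It follows that $\pi(v_1),\dots,\pi(v_m)$ is a basis of the lattice $\Nbar$, and that $B_+=\{v_1,\dots,v_m\}$.
By \eqref{eq:wall}, all facets of $\pi(\sigma)$ lie in the boundary of $\delta$, so $\pi(\sigma)=\delta$.

Consequently $Y$ is smooth, $B=\Gv$, and $\pi$ maps $B$ onto the set of primitive ray generators of $\Delta$.
This map is bijective, because both sets have $\rho_Y+m$ elements.
For a maximal cone $\delta\in\Delta$, let $\hat\delta$ be the cone spanned by the $m$ elements of $B$ that map into $\delta$.
We have shown that every maximal cone of $\Sigma$ has the form $\hat\delta+\kappa$ with $\kappa\in\Sigma_0$ maximal.
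Conversely, given $\delta$ and $\kappa$, take $p$ and $y$ in the relative interiors of $\hat\delta$ and $\kappa$.
A maximal cone containing $p+y$ lies over $\delta$, so it equals $\hat\delta+\kappa'$ for some maximal $\kappa'\in\Sigma_0$.
Then $y\in\kappa'$, so $\kappa'=\kappa$.
Thus the maximal cones of $\Sigma$ are exactly the cones $\hat\delta+\kappa$.

In particular, $f$ is a locally trivial fiber bundle with fiber $F$ \cite[Theorem 3.3.19]{CLS}.
The image of a Fano manifold under a smooth morphism is Fano \cite[Corollary 2.9]{KMM}.
By \cite[Theorem 1]{Cas06}, a toric Fano manifold of dimension $m$ with Picard number $2m$ exists only for even $m$, and it is isomorphic to $S^{m/2}$.
Hence $Y\cong S^{m/2}$.

Let $w,w',w''\in B$ map to three consecutive generators of the hexagonal fan of one factor $S$.
Then $w+w''=w'+y$ with $y\in\ker\pi$.
The points $w'$ and $y$ lie in a common cone of $\Sigma$, while $w$ and $w''$ do not.
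Lemma \ref{lem:psi} (2) gives
\[
1+\psi(y)=\psi(w+w'')<2,
\]
so $y=0$.
The relations $w+w''=w'$ express every element of $B$ as an integral combination of the generators of a single cone $\hat\delta$.
Hence $B$ generates a sublattice that $\pi$ maps isomorphically onto $\Nbar$, and $\Sigma$ is the product of $\Delta$ and $\Sigma_0$.
Therefore $X\cong Y\times F$, with $f$ the first projection.
\end{proof}

\section{Invariant subvarieties and finiteness of targets}\label{sec:main}

For $x\in N$, put
\[
D(x):=\{w\in G\mid \text{no cone of $\Sigma$ contains both $x$ and $w$}\}.
\]
By Lemma \ref{lem:psi} (2) and the integrality of $\psi$, a generator $w$ satisfies
\begin{equation}\label{eq:D}
\begin{aligned}
\psi(x+w)&\le\psi(x)&&\text{if } w\in D(x),\\
\psi(x+w)&=\psi(x)+1&&\text{if } w\notin D(x).
\end{aligned}
\end{equation}

\subsection{A zonotope on which $\psi$ is bounded}\label{subsec:zonotope}

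The first inequality in \eqref{eq:D} remains true when several distinct elements of $D(x)$ are added at once.

\begin{lemma}\label{lem:cube}
For every $x\in N$ and every subset $I\subset D(x)$, we have
\[
\psi\Bigl(x+\sum_{w\in I}w\Bigr)\le\psi(x).
\]
\end{lemma}

\begin{proof}
We use induction on $|I|$, for all $x$ simultaneously. The case $I=\emptyset$ is trivial.
Otherwise, choose $w\in I$ for which $\psi(x+w)$ is largest.
We claim that $I\setminus\{w\}\subset D(x+w)$.

Suppose that some $w'\in I\setminus\{w\}$ does not belong to $D(x+w)$. Then
\[
\psi(x+w+w')=\psi(x+w)+1\ge\psi(x+w')+1\ge\psi(x+w+w'),
\]
so equality holds throughout.
Let $\sigma$ be a maximal cone containing $x+w+w'$.
We apply Lemma \ref{lem:psi} (2) to the two decompositions $(x+w)+w'$ and $(x+w')+w$, and find that $\sigma$ contains $w$, $w'$, $x+w$ and $x+w'$.
In particular, $w$ and $w'$ are distinct members of the basis $G(\sigma)$.
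Since $x+w\in\sigma$, all coordinates of $x$ in this basis are nonnegative, except possibly the coordinate at $w$.
That coordinate is also nonnegative, since $x+w'\in\sigma$.
Hence $\sigma$ contains both $x$ and $w$, which contradicts $w\in D(x)$.
This proves the claim.

The induction hypothesis for $x+w$ and $I\setminus\{w\}$, together with \eqref{eq:D}, now gives
\[
\psi\Bigl(x+\sum_{v\in I}v\Bigr)\le\psi(x+w)\le\psi(x).\qedhere
\]
\end{proof}

\subsection{The case of invariant subvarieties}\label{subsec:defect}

\begin{proposition}\label{prop:D}
If $x\in N$ and $\psi(x)=m$, then $|D(x)|\le\max\{3m,\,4m-4\}$.
\end{proposition}

\begin{proof}
Write $D:=D(x)$. For $t=(t_w)\in\{0,1,2\}^D$, put
\[
p(t):=2x+\sum_{w\in D}t_ww\in N,\qquad R(t):=\{w\in D\mid t_w=1\}.
\]
The point $\frac12p(t)$ is a convex combination of the points $x+\sum_{w\in I}w$ with $I\subset D$.
Lemma \ref{lem:cube} and the convexity of $\psi$ give
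\begin{equation}\label{eq:2m}
\psi(p(t))\le 2m\qquad\text{for all } t.
\end{equation}

Among the $t$ that maximize $\psi(p(t))+|R(t)|$, choose one for which $|R(t)|$ is smallest.
Write $p:=p(t)$ and $R:=R(t)$.
Comparison with $(1,\dots,1)$ shows that
\begin{equation}\label{eq:compare}
|D|\le\psi(p)+|R|.
\end{equation}
Fix a maximal cone $\sigma$ containing $p$.

Let $w\in R$.
Changing $t_w$ to $0$ or to $2$ lowers $|R(t)|$ by one, so the new vector is not a maximizer.
As $\psi$ is integer-valued on $N$, this means that $\psi(p\pm w)\le\psi(p)$. Hence
\[
2\psi(p)=u_\sigma(p+w)+u_\sigma(p-w)\le\psi(p+w)+\psi(p-w)\le 2\psi(p).
\]
It follows that $u_\sigma(p\pm w)=\psi(p\pm w)=\psi(p)$. By Lemma \ref{lem:psi} (1), we obtain
\begin{equation}\label{eq:flat}
p\pm w\in\sigma\quad\text{and}\quad u_\sigma(w)=0\qquad\text{for all } w\in R.
\end{equation}

By Lemma \ref{lem:zero}, for each $w\in R$ there is $v\in G(\sigma)$ with $v^*(w)<0$ and $w=\nu_\sigma(v)$.
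Since $p+w\in\sigma$, this $v$ satisfies $v^*(p)\ge 1$.
Different elements of $R$ give different $v$, and all coordinates of $p$ are nonnegative. Therefore
\begin{equation}\label{eq:R}
|R|\le\sum_{v\in G(\sigma)}v^*(p)=\psi(p).
\end{equation}

We have $p-\sum_{w\in R}w\in 2N$, so \eqref{eq:flat} shows that $\psi(p)=u_\sigma(p)$ is even.
By \eqref{eq:2m}, either $\psi(p)\le 2m-2$ or $\psi(p)=2m$.
In the first case, \eqref{eq:compare} and \eqref{eq:R} give $|D|\le 4m-4$.

Suppose that $\psi(p)=2m$.
For any signs $\epsilon_w\in\{\pm1\}$, the point $q=p+\sum_{w\in R}\epsilon_ww$ satisfies
$u_\sigma(q)=2m\ge\psi(q)$, by \eqref{eq:flat} and \eqref{eq:2m}.
Hence $q\in\sigma$.
Given $v\in G(\sigma)$, we choose the signs so that $\epsilon_wv^*(w)\le 0$ for all $w\in R$, and we find
\[
v^*(p)\ge\sum_{w\in R}|v^*(w)| .
\]
The coordinates of each $w\in R$ are integers that sum to zero and are not all zero, so $\sum_v|v^*(w)|\ge 2$.
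Summing the last display over $v$ gives $2m\ge 2|R|$.
Now \eqref{eq:compare} yields $|D|\le 3m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Let $\tau\in\Sigma$ be the $m$-dimensional cone corresponding to $Z$, and put $x:=\sum_{v\in G(\tau)}v$.
Then $\psi(x)=m$, and a cone of $\Sigma$ contains $x$ if and only if it contains $\tau$.
Hence the rays of the fan of the toric manifold $Z$ correspond to the elements of $G\setminus(G(\tau)\cup D(x))$, and
\[
\rho_Z=\bigl(|G|-m-|D(x)|\bigr)-(n-m)=\rho_X-|D(x)|.
\]
The theorem follows from Proposition \ref{prop:D}.
\end{proof}

\begin{example}\label{ex:sharp}
Let $C\subset S$ be an invariant curve, and take $X=S^m$ and $Z=C^m$.
Then $Z$ has codimension $m$, and $\rho_X-\rho_Z=4m-m=3m$.
Multiplying both $X$ and $Z$ by a toric Fano manifold gives the same value in every dimension $n\ge 2m$.
\end{example}

\begin{remark}
For $m\ge 5$, we do not know whether the bound $4m-4$ can be lowered to $3m$.
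\end{remark}

\subsection{The case of general fibers}\label{subsec:vertical}

From now on, $f\colon X\to Y$ is a contraction with $\dim Y=m\ge 1$, and we use the notation of \S\ref{subsec:contraction}.

\begin{proposition}\label{prop:vertical}
We have $|\Gv|\le 4m(m+1)$.
\end{proposition}

\begin{proof}
Let $\delta\in\Delta$ be a maximal cone.
By Lemma \ref{lem:contraction} (2), some maximal cone $\sigma$ lies over $\delta$, and $G(\sigma)$ contains $m$ elements with linearly independent images.
Let $x$ be their sum.
Then $\psi(x)=m$, and $\pi(x)$ is an interior point of $\delta$.
Therefore every cone of $\Sigma$ containing $x$ maps into $\delta$.
So each $w\in G$ with $\pi(w)\notin\delta$ belongs to $D(x)$, and Proposition \ref{prop:D} gives
\begin{equation}\label{eq:outside}
\bigl|\{w\in G\mid\pi(w)\notin\delta\}\bigr|\le 4m .
\end{equation}

Next, there are at most $m+1$ maximal cones of $\Delta$ whose intersection is $\{0\}$.
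Indeed, let $\gamma\in\Delta$ be a nonzero cone. Take $0\ne y\in\gamma$ and a maximal cone $\delta$ containing $-y$.
Then $y\notin\delta$ by strong convexity, so $\gamma\cap\delta$ is a proper face of $\gamma$.
Starting from a maximal cone, we reach $\{0\}$ after at most $m$ such steps.

The image of a vertical generator lies outside at least one of these maximal cones, so the proposition follows from \eqref{eq:outside}.
\end{proof}

\subsection{Finiteness of the targets}\label{subsec:finite}

A bound on the number of rays does not suffice for finiteness, as the weighted projective spaces show.
We also have to control the space of relations
\[
K:=\Bigl\{a\in\bR^{\Gv}\Bigm|\sum_{w\in\Gv}a_w\pi(w)=0\Bigr\}.
\]

\begin{lemma}\label{lem:relations}
The space $K$ is spanned by integer vectors with all entries in $[-m,1]$.
\end{lemma}

\begin{proof}
Let $P\subset\Gv$ be a subset with $|P|\le m+1$ that is contained in no cone of $\Sigma$.
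As for Batyrev's primitive relations \cite{Bat}, write
\[
\sum_{w\in P}w=\sum_{v\in G}c_vv,
\]
where the $c_v$ are nonnegative integers supported on the generators of one cone.
Lemma \ref{lem:psi} (2) gives $\sum c_v\le|P|-1\le m$.
Define $r_P\in\bZ^{\Gv}$ to be the characteristic vector of $P$ minus $(c_v)_{v\in\Gv}$.
Applying $\pi$, we see that $r_P\in K$.
The entries of $r_P$ lie in $[-m,1]$, they are nonpositive outside $P$, and their sum is positive.
Let $L\subset K$ be the span of all the vectors $r_P$. We prove that $L=K$.

The point $-\sum_{w\in\Gv}w$ is a nonnegative combination of elements of $G$.
Applying $\pi$, we obtain a vector in $K$ with all entries positive.
Hence $K$ is spanned by its nonnegative vectors, and it suffices to show that each nonnegative $a\in K$ lies in $L$.

On the nonempty closed set $(a+L)\cap\bR_{\ge 0}^{\Gv}$, the sum of the coordinates attains its minimum, say at $a'$.
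Suppose that $a'\ne 0$.
Since $a'\in K$, the origin lies in the convex hull of the points $\pi(w)$ with $a'_w>0$.
By Carath\'eodory's theorem, it lies in the convex hull of $\pi(P)$ for a subset $P$ of the support of $a'$ with $|P|\le m+1$.
The elements of $\pi(P)$ are nonzero and the cones of $\Delta$ are strongly convex, so $P$ is contained in no cone of $\Sigma$.
For small $\varepsilon>0$, the vector $a'-\varepsilon r_P\in a+L$ is then nonnegative and has smaller coordinate sum than $a'$.
This contradiction shows that $a'=0$, and hence $a\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The case $m=0$ is trivial, so let $m\ge 1$.
The bound on $\rho_X-\rho_F$ follows from \eqref{eq:fiber} and Proposition \ref{prop:vertical}.

Number the vertical generators $w_1,\dots,w_k$, where $k\le 4m(m+1)$.
By Lemma \ref{lem:relations}, the subspace $K\subset\bR^k$ belongs to a finite set that depends only on $m$.
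The set $G$ generates $N$, so $\pi(w_1),\dots,\pi(w_k)$ generate $\Nbar$. Thus
\[
\Nbar\cong\bZ^k/(K\cap\bZ^k),
\]
with $\pi(w_i)$ corresponding to the class of the $i$-th standard basis vector.
Hence there are only finitely many possibilities, up to isomorphism, for the lattice $\Nbar$ together with the vectors $\pi(w_1),\dots,\pi(w_k)$.
By Lemma \ref{lem:contraction} (1), every cone of $\Delta$ is spanned by some of these vectors.
This leaves finitely many possibilities for $\Delta$, and therefore for $Y$.
\end{proof}

\end{document}
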